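# Long-time dynamics of repeatedly colliding matter-wave solitons

Claude

*Autonomous unpublished manuscript*

**Two bright solitons in a harmonic trap meet twice per period, and the displacement at each meeting raises their oscillation frequency. Existing formulas for this shift assume that the solitons survive, although the trap destroys the integrability that protects them. Here we derive the shift from the one-dimensional Gross–Pitaevskii equation, with error bounds. In a weak trap of dimensionless frequency $\varepsilon$, two solitons survive of order $\varepsilon^{-3/2}$ collisions, and their frequency shift follows an explicit law with relative error at most $O(\varepsilon^{1/2})$. The atom numbers and phases are arbitrary, and the collisions need not be fast. For more solitons, we prove that the complex oscillation amplitudes move as a system of point vortices, which is integrable for three solitons.**

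Nguyen et al. [1] measured the frequency shift of two colliding lithium solitons and attributed it to the position jump of soliton scattering [2]. Treating the packets as fast, weakly interacting Gaussians, they obtained

$$\frac{\Delta\omega_z}{\omega_z}=\frac{a_z^4}{\pi\ell x_0^3},\qquad \ell=\frac{a_r^2}{N|a|}.\tag{1}$$

Here $x_0$ is the oscillation amplitude, $a_z$ and $a_r$ are the oscillator lengths, $N$ is the atom number per soliton and $a<0$ is the scattering length. Martin [5] went beyond weak interaction using a particle model [3,4] and found a logarithmic shift for equal solitons. That model postulates a pair potential fitted to the untrapped jumps, and it omits radiation and atom exchange.

Rigorous results on collisions cover much shorter times. One fast collision in a slowly varying potential is treated in ref. 6. Two solitons of the modified Korteweg–de Vries equation have been followed to times of order $\varepsilon^{-1}\ln(1/\varepsilon)$ [7], with numerical evidence for an analogue in the present equation [8]. The frequency shift needs a time $\varepsilon^{-2}$ to change the oscillation phase by one radian. We go beyond this time scale.

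In soliton units the Gross–Pitaevskii equation (GPE) is

$$i\psi_t=-\tfrac12\psi_{xx}+V\psi-|\psi|^2\psi,\qquad V=\tfrac12\varepsilon^2x^2.\tag{2}$$

A soliton of mass $2\eta_j$ has the form $Q_j=\eta_j\,\mathrm{sech}[\eta_j(x-x_j)]\,e^{iv_j(x-x_j)+i\gamma_j}$. We describe its orbit by $Z_j=\varepsilon x_j+iv_j$ and by the amplitude $z_j=e^{i\varepsilon t}Z_j$, which is constant for an undisturbed oscillation. We write $\tau=\varepsilon^2t$, use $\|\cdot\|$ for the $L^2$ norm, and define

$$\theta_{jk}(u)=\ln\frac{(\eta_j+\eta_k)^2+u^2}{(\eta_j-\eta_k)^2+u^2},\qquad 
\mathcal V_j=-\frac{i}{\pi\eta_j}\sum_{k\ne j}\theta_{jk}(|z_j-z_k|)\frac{z_j-z_k}{|z_j-z_k|}.\tag{3}$$

**Theorem.** *Fix $A>0$, numbers $\eta_1^0,\dots,\eta_M^0>0$, complex numbers $Z_j^0$ with distinct real parts, and $0<\rho<\min_{j\ne k}|Z_j^0-Z_k^0|$. There are $c,C>0$ such that the following holds for all small $\varepsilon$. Let $\psi(0)=\sum_jQ_j^0+w$, where the solitons have these parameters and arbitrary phases, and $w$ is a Schwartz function with $\|w\|\le A\varepsilon$ and $\|w_x\|+\|\varepsilon xw\|\le A$. Then there are piecewise smooth soliton parameters such that, for $0\le t\le c\varepsilon^{-5/2}$ and until some $|z_j-z_k|$ first falls to $\rho$,*

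$$\Big\|\psi-\sum_jQ_j\Big\|\le C\varepsilon(1+\tau)+C\sum_{j<k}e^{-c|x_j-x_k|},\tag{4}$$

$$|\eta_j-\eta_j^0|+\Big|z_j-Z_j^0-\int_0^\tau\mathcal V_j\,d\tau'\Big|\le C\varepsilon(1+\tau).\tag{5}$$

*For $M=2$ the whole interval $0\le t\le c\varepsilon^{-5/2}$ is covered, and*

$$\big|Z_1-Z_2-(Z_1^0-Z_2^0)\,e^{-i(\varepsilon+\Delta\omega)t}\big|\le C\varepsilon(1+\tau)^2,\tag{6}$$

$$\Delta\omega=\frac{\varepsilon^2}{\pi u}\Big(\frac1{\eta_1^0}+\frac1{\eta_2^0}\Big)\ln\frac{(\eta_1^0+\eta_2^0)^2+u^2}{(\eta_1^0-\eta_2^0)^2+u^2},\qquad u=|Z_1^0-Z_2^0|.\tag{7}$$

The accumulated phase $t\Delta\omega$ is of order $\tau$. For $\tau\ge1$ its relative error is therefore $O(\varepsilon\tau)$, which never exceeds $O(\varepsilon^{1/2})$. For equal solitons released from rest, $\varepsilon=(\ell/a_z)^2$ and the result reads

$$\frac{\Delta\omega_z}{\omega_z}=\frac{\ell}{\pi x_0}\ln\Big(1+\frac{a_z^4}{\ell^2x_0^2}\Big).\tag{8}$$

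This establishes the logarithmic form predicted in ref. 5. Equation (1) is the first term of its expansion and always overestimates it.

The theorem also bears on a possibility that the experiment left open, namely that tagged solitons reflect while exchanging atoms. In a weak trap each soliton emerges on the far side of its partner, and the proof shows that its mass changes by only $O(\varepsilon^2)$ per half period, whatever the relative phase.

For any number of solitons, equation (5) and Gronwall's inequality show that the amplitudes follow $dz_j/d\tau=\mathcal V_j$ to within $O(\varepsilon)$. This holds on every fixed $\tau$ interval on which the solution of that system keeps its points distinct. The system is Hamiltonian:

$$\eta_j\frac{dz_j}{d\tau}=-2i\frac{\partial K}{\partial\bar z_j},\qquad K=\frac1\pi\sum_{j<k}\int_0^{|z_j-z_k|}\theta_{jk}(u)\,du .$$

It describes point vortices of circulation $\eta_j$ with a modified pair potential. As for ordinary vortices [9], $K$, $\sum\eta_j|z_j|^2$ and $|\sum\eta_jz_j|^2$ are commuting integrals. Three solitons, which can be chaotic in the particle model [4], thus obey an integrable law in this limit. A rotating-frame picture of collision-induced precession was used for classical particles in ref. 10.

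The proof separates solitons from radiation by the Darboux transformation, as in the stability theory of untrapped solitons [11–13]. In these coordinates the trap acts through an exact Hamiltonian, a form of inverse-scattering perturbation theory [14]. The main difficulty is to prevent the radiation from building up. We show that its linear effect is nearly a total time derivative and that dispersion suppresses its quadratic effect.

The result is asymptotic, and we have not computed its constants. The data of ref. 1 have $\ell\approx a_z\approx7\ \mu$m, so $\varepsilon\approx1$, and testing equation (8) calls for a weaker trap such as that proposed in ref. 5. Repulsive packets and three-dimensional collapse are outside the theorem.

## Methods

Constants in $\lesssim$ and $O(\cdot)$ depend only on the fixed data. The decay rate $c$ may decrease from line to line. For two-component vectors, $X\wedge Y=X_1Y_2-X_2Y_1$. The solution of (2) is global and remains Schwartz [16]. Conservation of mass and energy gives $\|\psi_x\|+\|\varepsilon x\psi\|+\|\psi\|_\infty\lesssim1$.

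### Soliton coordinates

For a Schwartz function $r$, consider the Zakharov–Shabat system

$$f_x=(\tfrac12\kappa\sigma_3+\mathsf Q_r)f,\qquad \mathsf Q_r=\begin{pmatrix}0&r\\-\bar r&0\end{pmatrix},\qquad \mathrm{Re}\,\kappa>0 .$$

Its Jost solutions satisfy $f^-\sim(e^{\kappa x/2},0)$ at $-\infty$ and $f^+\sim(0,e^{-\kappa x/2})$ at $+\infty$. Choose distinct $\kappa_j=\eta_j+iv_j$ that are not eigenvalues, and $\beta_j=\kappa_jq_j-i\alpha_j$ with real $q_j,\alpha_j$. Set

$$u_j=f^-(\kappa_j)+e^{\beta_j}f^+(\kappa_j),\qquad n_j=\frac{u_j}{|u_j|},\qquad \Gamma_{jk}=\frac{n_j^\dagger n_k}{\bar\kappa_j+\kappa_k},$$

$$\mathcal T(\kappa)=1-\sum_{j,k}\frac{n_j(\Gamma^{-1})_{jk}n_k^\dagger}{\kappa+\bar\kappa_k}=1-\frac S\kappa+O(\kappa^{-2}).$$

Let $G=\det\Gamma$ and $a_k=(\kappa-\kappa_k)/(\kappa+\bar\kappa_k)$, and call $s_j=n_j^\dagger\boldsymbol\sigma n_j\in S^2$ the spins. We use four classical properties of this transformation [12,13,15].

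- **(D1)** The function $\psi=r+S_{12}$ is Schwartz, has Jost solutions $\mathcal Tf^\pm$, and has simple eigenvalues $\kappa_j$. Also $\mathcal T(\kappa_j)u_j=0$, $\mathcal T(\kappa)\mathcal T(-\bar\kappa)^\dagger=1$ and $\det\mathcal T=\prod a_k$.
- **(D2)** We have $|\psi|^2=|r|^2+\mu_x$, where $\mu=\frac12\mathrm{tr}\,\sigma_3S=\sum\eta_js_{j3}+(\ln G)_x$. Hence $\|\psi\|^2=\|r\|^2+2\sum\eta_j$.
- **(D3)** Every Schwartz $\psi$ with simple eigenvalues $\kappa_j$ arises this way. Here $r=\psi+\tilde S_{12}$, and $\tilde S$ is $S$ evaluated on the directions of the eigenfunctions $\phi_j$ of $\psi$.
- **(D4)** If $\psi$ solves (2) with $V=0$, so does $r$, with $\dot\kappa_j=0$ and $\dot\beta_j=-i\kappa_j^2/2$.

We apply this only to clusters of solitons whose $\kappa_j$ are bounded, mutually separated and away from the imaginary axis, with $|q_j|\lesssim1/\varepsilon$ and $\|r\|\le\delta\ll1$. A superscript $\circ$ denotes the value at $r=0$ with the same parameters.

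The matrix $\Gamma$ is the Gram matrix of the independent functions $e^{-\kappa_jy}n_j$ on $y>0$. By compactness, $S$, $\ln G$ and $\mathcal T$ (away from its poles) are therefore uniformly smooth in the spins and eigenvalues. They are covariant under joint rotations of the spins about the third axis.

Call a configuration *polar* if every spin points up or down. A rotation-invariant function has zero spin gradient at such a configuration. There $\mathcal T=\mathrm{diag}(\prod_{\rm up}a_k,\prod_{\rm down}a_k)$, and Cauchy's determinant gives

$$\ln(G/G_\infty)=\sum_{j<k,\ s_j=-s_k}\theta_{jk},\tag{9}$$

where $\theta_{jk}=\theta_{jk}(v_j-v_k)$ and $G_\infty$ is the value for aligned spins.

Write $f^-=e^{\kappa x/2}A^-(1,w^-)$ and $f^+=e^{-\kappa x/2}A^+(w^+,1)$. Then

$$w^-=-\int_{-\infty}^xe^{\kappa(y-x)}\big(\bar r+r(w^-)^2\big)dy,\qquad A^-=\exp\int_{-\infty}^xrw^-dy,$$

with mirror formulas for $w^+$ and $A^+$. Define

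$$m=e^{-c|\cdot|}*|r|,\qquad g_j=e^{-c|x-q_j|},\qquad g=\sum g_j,\qquad E=\sum_{j<k}e^{-c|q_j-q_k|},\qquad \sigma_{jk}=\mathrm{sgn}(q_j-q_k).$$

Thus $\|m\|+\|m\|_\infty\lesssim\delta$. Iteration gives $w^\pm=O(m)$ and $\ln A^\pm=O(\delta^2)$, and Cauchy's estimate gives the same bounds for their $\kappa$ derivatives. The function $w^\pm$ differs from its part linear in $r$ by $O(\delta^3)$.

Now $u_j\propto\zeta_j(1,w_j^-)+(w_j^+,1)$, with $\zeta_j=e^{\kappa_j(x-q_j)+i\alpha_j}A_j^-/A_j^+$. Taking $(r,\eta,v,q,\alpha)$ as independent variables, we obtain

$$|s_j-\mathrm{sgn}(x-q_j)\hat e_3|+|\partial_{\eta_j,v_j}s_j|\lesssim m+g_j,\qquad|\partial_{q_j,\alpha_j}s_j|\lesssim g_j,\qquad|s_j-s_j^\circ|\lesssim m+\delta^2g_j.\tag{10}$$

In particular $|\psi|\lesssim|r|+m+g$ and $\|\psi-\psi^\circ\|\lesssim\delta$.

Near $q_j$, freezing the other spins at their poles multiplies $\zeta_j$ by $\prod_{k\ne j}a_k(\kappa_j)^{\sigma_{jk}}$. This gives the familiar decomposition [2]

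$$\Big\|\psi-\sum Q_j\Big\|\lesssim\delta+E,\qquad x_j:=q_j+\frac1{2\eta_j}\sum_{k\neq j}\theta_{jk}\sigma_{jk},\tag{11}$$

with suitable phases $\gamma_j$.

For $x\le q_j$ the eigenfunction is $\phi_j=e^{\kappa_jx/2}F$, where $F=A_j^-\mathcal T(\kappa_j)(1,w_j^-)$. The matrix $\mathcal T(\kappa_j)$ has rank one and is diagonal at polar configurations. The angle between its kernel and $(1,w_j^-)$ is bounded below. Hence

$$|F|\asymp1,\qquad|F_2|\lesssim m+g,\qquad|F-F^\circ|\lesssim\delta,\qquad|F_2-F_2^\circ|\lesssim m+\delta^2g.\tag{12}$$

The mirror statement holds for $x\ge q_j$, so $|\phi_j|$ is comparable to a multiple of $e^{-\eta_j|x-q_j|/2}$.

Suppose that $x_-<q_j<x_+$ enclose no other $q_k$ and that $g(x_\pm)\le\delta$. At these points the diagonal entries of $\mathcal T$, being rotation invariant, equal their polar values up to $O(\delta^2)$. Therefore

$$\ln\frac{|\phi_j(x_+)|^2}{|\phi_j(x_-)|^2}=\eta_j(2x_j-x_+-x_-)+O(\delta^2).\tag{13}$$

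### Equations of motion

**Lemma 1.** *Let $\mathcal H=\int V\mu_x\,dx$. Under the GPE,*

$$\dot\eta_j=\tfrac12\partial_{\alpha_j}\mathcal H,\qquad\dot v_j=-\frac{(\partial_{q_j}+v_j\partial_{\alpha_j})\mathcal H}{2\eta_j},\qquad\dot q_j=v_j+\frac{\partial_{v_j}\mathcal H}{2\eta_j},$$

$$\dot\alpha_j=v_j\dot q_j+\tfrac12(\eta_j^2-v_j^2)-\tfrac12\partial_{\eta_j}\mathcal H.\tag{14}$$

*Proof.* Let $\phi^\pm=\mathcal Tf^\pm$. At $\kappa=\kappa_j$ put $\phi=\phi^-$ and $\hat\phi=\partial_\kappa(\phi^-+e^{\beta_j}\phi^+)$. Both solve the Zakharov–Shabat system for $\psi$. Their Wronskian is $W=\hat\phi\wedge\phi=-e^{\beta_j}\partial_\kappa(\phi^-\wedge\phi^+)\ne0$. Varying the identity $\phi^-+e^{\beta_j}\phi^+=0$ gives

$$\dot\phi^-+e^{\beta_j}\dot\phi^+=\dot\beta_j\phi-\dot\kappa_j\hat\phi,\tag{15}$$

where the variations on the left are at fixed $\kappa$. For any solution $Y$ we have $(Y\wedge\dot\phi^\pm)_x=Y\wedge\dot{\mathsf Q}_\psi\phi^\pm$. Integrating from $\pm\infty$ and using (15) gives

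$$W\dot\beta_j=\int\hat\phi\wedge\dot{\mathsf Q}_\psi\phi\,dx,\qquad W\dot\kappa_j=\int\phi\wedge\dot{\mathsf Q}_\psi\phi\,dx.\tag{16}$$

Next vary $(\kappa_j,\beta_j)$ at fixed $r$. By (15), the rational function $\dot{\mathcal T}\mathcal T^{-1}$ has at $\kappa_j$ the residue $Y\mapsto(\dot\beta_j\phi-\dot\kappa_j\hat\phi)(Y\wedge\phi)/W$. By (D1), its only other pole is $-\bar\kappa_j$, with the adjoint residue. Its expansion at infinity gives the Wirtinger derivatives

$$\partial_{\kappa_j}S=\hat\phi\,(\cdot\wedge\phi)/W,\qquad\partial_{\beta_j}S=-\phi\,(\cdot\wedge\phi)/W.\tag{17}$$

For $\dot\psi=-iV\psi$ one has $Y\wedge\dot{\mathsf Q}_\psi\phi=\frac i2V(Y_1\phi_2+Y_2\phi_1)_x$. Combining this with (16), (17) and (D4) yields

$$\dot\kappa_j=-i\partial_{\beta_j}\mathcal H,\qquad \dot\beta_j=-\tfrac i2\kappa_j^2+i\partial_{\kappa_j}\mathcal H.$$

Substituting $\beta_j=\kappa_jq_j-i\alpha_j$ gives (14). ∎

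### Interaction energy

We have $(\ln|u_j|^2)_x=\eta_js_{j3}$ and $A^-(+\infty)=A^+(-\infty)$. It follows that $\int[s_{j3}-\mathrm{sgn}(x-q_j)]dx=0$. Integrating $\mathcal H$ by parts then gives $\mathcal H=\varepsilon^2(\sum\eta_jq_j^2+\mathcal W)$, where

$$\mathcal W=\int\Big\{\ln\frac G{G_\infty}-\sum_j\eta_j(x-q_j)\big[s_{j3}-\mathrm{sgn}(x-q_j)\big]\Big\}dx .$$

Let $\tilde r(y)=e^{-i(v_jy+\alpha_j)}r(q_j+y)$. A *local functional* is an expression $\mathcal L=\mathrm{Re}\int\bar\Xi\,\tilde r\,dy$, where $\Xi$ depends only on the eigenvalues and the signs $\sigma_{jk}$. We require $\Xi$ and its eigenvalue derivatives to decay exponentially. Put $\Omega=\sum_{k,\pm}\int g|w_k^\pm|^2dx$.

**Lemma 2.** *There are local functionals $\mathcal L_j,\mathcal L_j'$ such that*

$$\partial_{\alpha_j}\mathcal W=(\partial_{\alpha_j}\mathcal W)^\circ+\mathcal L_j+O(\Omega+\delta^3+\delta E),\qquad\partial_{q_j}\mathcal W=\sum_{k\ne j}\theta_{jk}\sigma_{jk}+\mathcal L_j'+O(\delta^2+E).$$

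*Both derivatives are within $O(\delta)$ of their values at $r=0$. The numbers $(\partial_{\alpha_j}\mathcal W)^\circ$ are $O(E)$ and sum to zero. If also $\delta^2\le\varepsilon$ and $r$ is supported in $|x|\lesssim1/\varepsilon$, then*

$$\partial_{v_j}\mathcal W=\sum_{k\ne j}|q_j-q_k|\,\partial_{v_j}\theta_{jk}+O(1),\qquad\partial_{\eta_j}\mathcal W=O(1/\varepsilon).$$

*Proof.* For $\partial=\partial_{q_j}$ or $\partial_{\alpha_j}$, the integrand of $\partial\mathcal W$ is

$$\nabla_{s_j}\ln G\cdot\partial s_j-\eta_j(x-q_j)\,\partial s_{j3}.$$

It is a smooth function of the $w_k^\pm$ and the $\ln(A_k^-/A_k^+)$, bounded with its derivatives by $Cg_j$. This gives the $O(\delta)$ statement.

Expand around $r=0$. Freezing the other spins at their poles costs $O(E)$ in the constant term and $O(\delta E)$ in the linear term. After freezing, $G$ depends on $s_j$ only through $s_{j3}$. The constant term is then zero for $\partial_{\alpha_j}$, and by (9) it is $\sum\theta_{jk}\sigma_{jk}$ for $\partial_{q_j}$. Replacing $w_k^\pm$ by its linear part costs $O(\delta^3)$. The result is a local functional, because translation and rotation covariance remove $q_j$ and $\alpha_j$ from its kernel. The remaining terms are $O(\delta^2)$.

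For $\partial_{\alpha_j}$ the remainder is smaller. When all $w_k^\pm=0$ and the other spins are polar, the integrand vanishes for every $\zeta_j$. The factors $A^\pm$ therefore contribute only $O(\delta^3+\delta^2E)$, and the terms quadratic in $w_k^\pm$ contribute $O(\Omega)$. At $r=0$, a common shift of the $\alpha_j$ is a joint rotation, so $\sum_j(\partial_{\alpha_j}\mathcal W)^\circ=0$.

Finally, rotation invariance and (10) show that $\partial_{v_j}\ln(G/G_\infty)$ differs from the derivative of (9) by $O((m+g)^2)$. Likewise $\partial_{v_j}s_{j3}=O((m+g_j)^2)$. The total error is $O(1+\delta^2/\varepsilon)$. The same argument applies to $\partial_{\eta_j}$. ∎

### Windows and clusters

Equal solitons have coinciding eigenvalues at their turning points, so one set of coordinates cannot serve at all times. We use separate coordinates for spatially separated clusters.

Put $R=\|\psi\|^2-2\sum_{j=1}^M\eta_j$ and $\delta=\varepsilon+\sqrt R$. We argue by continuity under the standing assumptions

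$$\delta^2\le\varepsilon,\qquad\tfrac12\le\eta_j/\eta_j^0\le2,\qquad|Z_j|\le B,\qquad|Z_j-Z_k|\ge\rho/2,\tag{18}$$

where $B\ge1$ is fixed by the energy.

Divide time into windows with lengths between $b/2\varepsilon$ and $b/\varepsilon$, where $b=\rho/(48MB)$. At the start of a window, neighbours closer than $10Bb/\varepsilon$ are placed in the same cluster. Choose a time-independent cutoff $\chi$ for each cluster, with $\chi^{(n)}=O(\varepsilon^n)$. It equals one within $3Bb/\varepsilon$ of the interval spanned by the cluster and vanishes beyond $4Bb/\varepsilon$.

The speeds stay below $2B$ (see (22)). Each soliton thus remains at distance $\gtrsim1/\varepsilon$ from the region where $0<\chi<1$. Within a cluster, $\varepsilon|x_j-x_k|\le\rho/4$, so $|v_j-v_k|\ge\rho/4$. Hence the eigenvalues are separated, each pair crosses at most once, and $\int E\,dt\lesssim1$ over the window. We can also end each window at a *separated* time, when all $\varepsilon|x_j-x_k|\ge b'$ for a small fixed $b'$.

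Apply the soliton coordinates to each $\chi\psi$. By (D2),

$$R=\sum_{\rm clusters}\|r\|^2+\int\Big(1-\sum_{\rm clusters}\chi^2\Big)|\psi|^2dx .$$

So $\|r\|\le\delta$, and $\psi$ has $L^2$ norm $O(\delta)$ in any region at distance $\gtrsim1/\varepsilon$ from all solitons. Outside the interval supporting $\chi$ the eigenfunction directions are polar, so $r=0$ there by (D3).

**Lemma 3.** *At a separated time one can pass to the next set of clusters. This changes $\kappa_j$ by $O(e^{-c/\varepsilon})$ and $x_j$ by $O(\delta^2)$. Initially $R\lesssim\varepsilon^2$ and $|\eta_j-\eta_j^0|+|Z_j-Z_j^0|\lesssim\varepsilon$.*

*Proof.* By (11), each new $\chi\psi$ is within $O(\delta)$ in $L^2$ of a pure multi-soliton $\Psi$ with the old eigenvalues. Consider the operator $2\sigma_3(\partial_x-\mathsf Q_\Psi)$ on small fixed circles around the $\kappa_j$. Its resolvent kernel is the free kernel dressed by $\mathcal T(x)$ and $\mathcal T(y)^{-1}$, and is thus bounded by $Ce^{-c|x-y|}$. The resolvent maps $L^2$ to $L^2\cap L^\infty$. A Neumann series shows that this bound, and one simple eigenvalue in each circle, persist under small $L^2$ perturbations.

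The old eigenfunction, normalised to maximum one, solves the new problem with error $O(e^{-c/\varepsilon})$. Applying the Riesz projection shows that the eigenvalue, and uniformly the eigenfunction, change by $O(e^{-c/\varepsilon})$. By (12), $q_j$ changes by $O(1)$. Equation (13), used in both coordinate systems at $x_\pm=x_j\pm\varepsilon^{-1/2}$, gives the bound on $x_j$.

At $t=0$, first cut off each soliton separately. The Neumann series makes its eigenvalue a smooth function of the $O(\varepsilon)$ perturbation. The quantity $\|\chi\psi\|^2-2\eta_j$ is nonnegative and vanishes at zero perturbation, so it is $O(\varepsilon^2)$. Comparing (11) with the initial data gives the parameter bounds. Then pass to the first clusters as above. ∎

The field $\chi\psi$ obeys the GPE with the additional term

$$P=-i(\chi'\psi)_x+\tfrac i2\chi''\psi+i(\chi-\chi^3)|\psi|^2\psi$$

in its time derivative. Let $\lambda(t)$ be the largest of the $\|r\|_\infty$ and the supremum of $|\psi|$ where $0<\chi<1$. Then $\lambda\lesssim1$. Moreover $\|\chi'\psi\|\lesssim\varepsilon\delta$ and $\|(\chi'\psi)_x\|\lesssim\varepsilon$, and the cubic term has $L^1$ norm $O(\delta^2\lambda)$.

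By (17), the kernels in (16) are entries of $\partial_{\beta_j}S$ and $\partial_{\kappa_j}S$. On the support of $P$ the first is exponentially small. Up to exponentially small terms, the second is $O(m)$, and by the Zakharov–Shabat system its $x$ derivative is $O(m+|\psi|)$. Integrating by parts, we find that $P$ adds

$$O(e^{-c/\varepsilon})\ \text{ to }\dot\kappa_j,\qquad O(\varepsilon\delta^2+\delta^3\lambda)\ \text{ to }\dot q_j\text{ and }\dot\alpha_j.\tag{19}$$

### Radiation

**Lemma 4.** *In each cluster,*

$$r_t=\tfrac i2r_{xx}-iVr-i(\chi'\psi)_x+\mathcal E_1+\mathcal E_2,\qquad\|\mathcal E_1\|\lesssim\varepsilon\delta,\quad\|\mathcal E_2\|_1\lesssim\delta^2\lambda.\tag{20}$$

*Proof.* The derivative of $r$ is linear in that of $\chi\psi$, so we treat three contributions separately. By (D4), the untrapped flow contributes $\frac i2r_{xx}+i|r|^2r$, and we put the cubic term in $\mathcal E_2$.

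For the other two we differentiate (D3). For $x\le q_j$, the change in the direction of $\phi_j$ is determined by

$$F\wedge\dot F=\int_{-\infty}^xe^{\kappa_j(y-x)}F\wedge(\dot{\mathsf Q}+\tfrac12\dot\kappa_j\sigma_3)F\,dy.\tag{21}$$

The mirror formula applies for $x\ge q_j$.

For the trap term, integration by parts turns the right side of (21) into $iVF_1F_2-I_j$, where

$$I_j=\int_{-\infty}^xe^{\kappa_j(y-x)}(iV'+\dot\kappa_j)F_1F_2\,dy .$$

The term $iVF_1F_2$ is a joint rotation. The trap therefore contributes $-iVr+\mathcal E$, where $\mathcal E$ is real-linear in the $I_j$ and $\dot\kappa_j$ with smooth coefficients.

By Lemma 2, $\dot\kappa_j=O(\varepsilon)$ and $\dot\kappa_j-\dot\kappa_j^\circ=O(\varepsilon^2\delta)$. The coefficient of $\dot\kappa_j$ is $O(m+g)$, and it differs from its value at $r=0$ by $O(m+\delta^2g)$. Together with (12) this gives $|I_j^\circ|\lesssim\varepsilon g$ and

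$$|\mathcal E-\mathcal E^\circ|\lesssim\varepsilon(1+\varepsilon|x|)(m+\delta g).$$

Since $r$ is supported in $|x|\lesssim1/\varepsilon$, we get $\|\mathcal E-\mathcal E^\circ\|\lesssim\varepsilon\delta$.

To bound $\mathcal E^\circ$, follow the curve $e^{-iVt}\Psi$ starting from the pure multi-soliton. Along it, Lemmas 1 and 2 give

$$\frac d{dt}\|r\|^2=-\varepsilon^2\sum_j\partial_{\alpha_j}\mathcal W=O(\varepsilon^2\|r\|).$$

Thus $\|r(t)\|\lesssim\varepsilon^2t$, and so $\|\mathcal E^\circ\|\lesssim\varepsilon^2\le\varepsilon\delta$.

Finally, $P$ contributes itself and a correction given by (21), in which $F$ and $F_x$ are bounded. After one integration by parts, the terms linear in $\psi$ give a correction of $L^2$ norm $O(\varepsilon\delta)$. The cubic term gives one of $L^1$ norm $O(\delta^2\lambda)$. ∎

Let $d$ be the supremum of $\delta$ up to the time considered.

**Lemma 5.** *Over any subinterval of a window, and for any local functional $\mathcal L$,*

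$$\int\lambda\,dt\lesssim d/\varepsilon,\qquad\int\Omega\,dt\lesssim d,\qquad\Big|\int\mathcal L\,dt\Big|+\Big|\int e^{i\varepsilon t}\mathcal L\,dt\Big|\lesssim d.$$

*Proof.* By Mehler's formula, the kernel of the linear propagator $U(t)$ is $O(|t|^{-1/2})$ for $|t|\le1/\varepsilon$. The Strichartz estimate [17] therefore holds uniformly on such intervals. It bounds the $L^4_tL^\infty_x$ norm of a solution by the $L^2$ norm of its data plus the $L^1_tL^2_x+L^{4/3}_tL^1_x$ norm of its source.

Apply it on unit time intervals to (20), and to $\psi$ cut off around the region $0<\chi<1$. In both cases the data are $O(d)$, and the source is $O(\varepsilon)$ in $L^2$ plus $O(d^2)$ in $L^1$. Hence $\|\lambda\|_{L^4}\lesssim d$ on unit intervals, which proves the first bound.

On a whole window, use Duhamel's formula and the identity

$$U(t)\,\partial_x=(\cos\varepsilon t\;\partial_x+i\varepsilon x\sin\varepsilon t)\,U(t).$$

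They give $r=r_0+\varepsilon x\,r_1+\partial_xr_2$, where $\Lambda=\sum_i\|r_i\|_\infty$ satisfies

$$\|\Lambda\|_{L^4}\lesssim d+d^3\varepsilon^{-3/4}\lesssim d.$$

Integrating by parts in the linear part of $w^\pm$ gives $|w^\pm|\lesssim(1+\varepsilon|x|)\Lambda+\delta^3$. Therefore $\Omega\lesssim\Lambda^2+\delta^6$. Since $d^2\le\varepsilon$, we obtain $\int\Omega\,dt\lesssim\varepsilon^{-1/2}d^2\le d$.

For the last bound, (14), (19) and Lemma 2 give

$$\dot q_j=v_j+O(\varepsilon),\qquad\dot\eta_j=O(\varepsilon^2),\qquad\dot v_j=-\varepsilon^2q_j+O(\varepsilon^2),$$

$$\dot\alpha_j=v_j\dot q_j+\tfrac12(\eta_j^2-v_j^2)-V(q_j)+O(\varepsilon).\tag{22}$$

In the frame of soliton $j$, equation (20) becomes

$$\tilde r_t=-iD\tilde r+O(\varepsilon)\,\tilde r_y+O\big(\varepsilon(1+y^2)\big)\tilde r+\text{sources},\qquad D=\tfrac12(\eta_j^2-\partial_y^2).$$

Here the coefficient of $\tilde r_y$ is independent of $y$, and the sources are the last three terms of (20).

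The operator $D$ is invertible. The function $\Xi_*=-iD^{-1}\Xi$ decays exponentially, together with two $y$ derivatives and its eigenvalue derivatives. Set $J=\mathrm{Re}\int\bar\Xi_*\tilde r\,dy$. Then

$$J=O(\delta),\qquad\dot J=\mathcal L+O(\varepsilon\delta+\delta^2\lambda).$$

The function $J$ jumps by $O(\delta)$ at each of the boundedly many crossings. The error in $\dot J$ integrates to $O(d+d^3/\varepsilon)=O(d)$. This proves the bound for $\int\mathcal L\,dt$, and integration by parts proves it for $\int e^{i\varepsilon t}\mathcal L\,dt$. ∎

Up to exponentially small terms, $\dot\eta_j=\frac12\varepsilon^2\partial_{\alpha_j}\mathcal W$. By Lemmas 2, 3 and 5, the changes over one window are

$$\Delta\eta_j=O(\varepsilon^2),\qquad\Delta R=O(\varepsilon^2d).$$

The second bound uses $\sum_j(\partial_{\alpha_j}\mathcal W)^\circ=0$ in each cluster. After $n\lesssim1+\varepsilon t$ windows we have $d^2\lesssim\varepsilon^2+n\varepsilon^2d$. Hence

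$$d+|\eta_j-\eta_j^0|\lesssim\varepsilon+n\varepsilon^2\lesssim\varepsilon(1+\tau).\tag{23}$$

Together with (11), this proves (4) and the mass bound in (5).

### Oscillation frequency

Between crossings, differentiate the definition (11) of $x_j$. By (22),

$$\dot\theta_{jk}=-\varepsilon^2(q_j-q_k)\,\partial_{v_j}\theta_{jk}+O(\varepsilon^2).$$

This cancels the leading contribution of $\partial_{v_j}\mathcal W$ to $\dot q_j$. Lemmas 1 and 2 and equation (19) then give

$$\dot x_j=v_j+O(\varepsilon^2+\delta^3\lambda),\qquad\dot v_j=-\varepsilon^2x_j+\varepsilon^2\big[\mathcal L+O(\delta^2+E)\big],$$

for a local functional $\mathcal L$. Now

$$\dot z_j=e^{i\varepsilon t}\big[\varepsilon(\dot x_j-v_j)+i(\dot v_j+\varepsilon^2x_j)\big].$$

By Lemma 5 and $d^2\le\varepsilon$, the continuous change of $z_j$ is $O(\varepsilon^2)$ per window. By Lemma 3, a change of clusters also costs $O(\varepsilon^2)$.

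When $q_j$ crosses $q_k$, the centre $x_j$ jumps by $\theta_{jk}\,\mathrm{sgn}(v_j-v_k)/\eta_j$. Simultaneous crossings add. At that moment $z_j-z_k=ie^{i\varepsilon t}(v_j-v_k)+O(\varepsilon)$, so the jump in $z_j$ is

$$-\frac{i\varepsilon}{\eta_j}\,\theta_{jk}(|z_j-z_k|)\frac{z_j-z_k}{|z_j-z_k|}+O(\varepsilon^2).\tag{24}$$

The amplitudes thus change by $O(\varepsilon)$ per period, and successive crossings of a given pair are separated by $\pi/\varepsilon+O(1)$. Up to $O(\varepsilon^2)$, expression (24) is therefore the $\tau$ integral of the $k$th term of $\mathcal V_j$ until the next crossing. Summation proves (5).

For $M=2$, the leading jump of $z=z_1-z_2$ is perpendicular to $z$. In each half period, $|z|$ changes by $O(\varepsilon^2)$, while $\arg z$ decreases by

$$\varepsilon\Big(\frac1{\eta_1}+\frac1{\eta_2}\Big)\frac{\theta_{12}(|z|)}{|z|}+O(\varepsilon^2).$$

Thus $|z|=u+O(\varepsilon(1+\tau))$, which stays above $\rho$. Replacing $|z|$ and $\eta_j$ by their initial values and summing gives

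$$\arg z=\arg(Z_1^0-Z_2^0)-t\,\Delta\omega+O(\varepsilon(1+\tau)^2).$$

This proves (6) and (7).

It remains to recover the assumptions (18) with a margin. For $\tau\le c\varepsilon^{-1/2}$ and small $c$, equation (23) gives $\delta\le\frac12\varepsilon^{1/2}$ and $\eta_j=\eta_j^0+O(\varepsilon^{1/2})$. At separated times, (4) and the bound on $\|\psi_x\|+\|\varepsilon x\psi\|$ give $|Z_j|\le B/2$, if $B$ was chosen large enough. Within a window, $|Z_j|$ and $|Z_j-Z_k|$ change by only $O(\varepsilon)$. The stopping rule of the theorem therefore supplies the last assumption, and the continuity argument closes. ∎

## References

1. Nguyen, J. H. V., Dyke, P., Luo, D., Malomed, B. A. & Hulet, R. G. Collisions of matter-wave solitons. *Nature Phys.* **10**, 918 (2014).
2. Zakharov, V. E. & Shabat, A. B. *Sov. Phys. JETP* **34**, 62 (1972).
3. Scharf, R. & Bishop, A. R. *Phys. Rev. A* **46**, R2973 (1992).
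4. Martin, A. D., Adams, C. S. & Gardiner, S. A. *Phys. Rev. Lett.* **98**, 020402 (2007); *Phys. Rev. A* **77**, 013620 (2008).
5. Martin, A. D. Collision-induced frequency shifts in bright matter-wave solitons and soliton molecules. arXiv:1504.01787.
6. Abou Salem, W. K., Fröhlich, J. & Sigal, I. M. Colliding solitons for the nonlinear Schrödinger equation. arXiv:0804.1608.
7. Holmer, J., Perelman, G. & Zworski, M. Effective dynamics of double solitons for perturbed mKdV. arXiv:0912.5122.
8. Potter, T. Effective dynamics for $N$-solitons of the Gross–Pitaevskii equation. arXiv:1009.4910.
9. Aref, H. Motion of three vortices. *Phys. Fluids* **22**, 393 (1979).
10. Dong, Z., Moessner, R. & Haque, M. Classical dynamics of harmonically trapped interacting particles. arXiv:1712.08025.
11. Mizumachi, T. & Pelinovsky, D. Bäcklund transformation and $L^2$-stability of NLS solitons. arXiv:1011.5922.
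12. Contreras, A. & Pelinovsky, D. E. Stability of multi-solitons in the cubic NLS equation. arXiv:1307.2975.
13. Koch, H. & Tataru, D. Multisolitons for the cubic NLS in 1-d and their stability. arXiv:2008.13352.
14. Karpman, V. I. & Maslov, E. M. *Sov. Phys. JETP* **46**, 281 (1977); Kaup, D. J. & Newell, A. C. *Proc. R. Soc. Lond. A* **361**, 413 (1978).
15. Faddeev, L. D. & Takhtajan, L. A. *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
16. Carles, R. Nonlinear Schrödinger equation with time dependent potential. *Commun. Math. Sci.* **9**, 937 (2011).
17. Cazenave, T. *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).
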